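\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\n}{\mathbf n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Radiation Conditions and Elastic Scattering in Arbitrary Anisotropic Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the scattering of a time-harmonic elastic wave by a bounded body in a homogeneous anisotropic background in $\R^N$, $N\ge2$. We give an explicit local radiation condition that is valid for every such background and is equivalent to Kupradze's condition in the isotropic case. The slowness surface may have non-convex sheets, parabolic points and singularities of any kind. We prove that the scattering problem is solvable at every frequency and that the field outside the body is unique. We also obtain a second radiation condition that holds uniformly in all directions, and a far-field expansion in $L^2$ of the unit sphere. An example shows that first-order conditions of Sommerfeld or impedance type do not exist in general.

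\medskip\noindent{\bf Keywords:} Anisotropic elasticity, radiation condition, slowness surface, far-field pattern, Dirichlet-to-Neumann map.
\end{abstract}

\section{Introduction}
A time-harmonic scattering problem needs a condition at infinity to select its physical solution. In an isotropic solid this is the Kupradze condition \cite{Kup}. Bao, Hu, Sun and Yin \cite[Theorem 2.2]{BHSY} used it, together with the Dirichlet-to-Neumann (DtN) map, to treat an anisotropic body in an isotropic background in two and three dimensions. They asked how to prove well-posedness when the background is anisotropic, with a radiation condition that contains Kupradze's as a special case.

The known differential radiation conditions come with hypotheses on the slowness surface. Smooth sheets of non-zero curvature are treated in the classical theory of Grushin, Vainberg and Wilcox; see \cite{Vai,Wil}. For elasticity, this is the setting of Natroshvili \cite{Nat96,Nat97} and of Nakamura and Wang \cite{NW}. Agmon and H\"ormander \cite{AH} need no curvature, but assume simple characteristics and describe the solution in an averaged sense. Kikuchi \cite{Kik} admits a class of singular surfaces arising in crystals. There are also less explicit ways to select the solution. The limiting absorption principle is known for general strongly propagative systems \cite{Wed}, and Lu \cite{Lu} proposed an integral condition involving the Green's tensor for planar orthotropic media.

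This paper answers the question of \cite{BHSY} for all backgrounds and all dimensions. Let $K(\theta)$ be the finite set of radial wave numbers of the plane waves whose group velocity has direction $\theta$. The radiation condition is
\begin{equation}\label{RC}
\lim_{r\to\infty}\int_{|x|=r}\Big|\prod_{k\in K(\hat x)}(\partial_r-ik)\,u^{sc}\Big|^2ds=0,\qquad \hat x=x/|x|.
\end{equation}
We prove, with no a priori growth assumption, that \eqref{RC} characterizes the solutions given by limiting absorption. None of its factors can be omitted. With finitely many additional factors it can be imposed pointwise and uniformly in all directions, as Kupradze's condition is, even across caustics and cones of conical refraction. Every outgoing wave has a far-field pattern, and the DtN map has the properties needed for the variational method of \cite{BHSY}.

Products of first-order factors are familiar from absorbing boundary conditions \cite{Hig}. The difficulty here is that stationary phase is not available near the degenerate points of the slowness surface, and we avoid classifying these points. The uniform condition comes from a quantitative form of the contour deformation of Atiyah, Bott and G\aa rding \cite{ABG}. The far-field expansion combines the averaged estimate of \cite{AH} with o-minimality. The idea of bounding an oscillatory integral by counting changes of monotonicity is due to Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, and finite differences were used for spherical averages in \cite{BHI}. Sufficiency of the conditions follows from a positive commutator argument with semiclassical measures, in the style of \cite{Burq}.

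Two limitations should be noted. We do not compute the order of the uniform condition. Also, for merely bounded coefficients, the field \emph{inside} a penetrable body is shown to be unique only up to modes trapped in the body. These can occur at most at a discrete set of frequencies. Remark \ref{rem:gap} explains why the same qualification applies to the proof in \cite{BHSY}.

Section \ref{sec:2} states the results and derives well-posedness from the properties of the DtN map. Section \ref{sec:3} establishes the radiation conditions and the far-field expansion. Section \ref{sec:4} contains the example.

\section{Well-posedness of the scattering problems}\label{sec:2}
\subsection{Mathematical formulations}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded Lipschitz open set with connected exterior $\Omega^c=\R^N\setminus\overline\Omega$. Write $B_r=\{|x|<r\}$, $\Gamma_r=\partial B_r$, $\s=\Gamma_1$, $D=-i\nabla$ and $D_r=-i\partial_r$. At the frequency $\omega>0$ the displacement satisfies
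\begin{equation}\label{eq}
\nabla\cdot(\cC:\nabla u)+\omega^2\rho u=0,
\end{equation}
where $\cC$ is real and $C_{ijkl}=C_{klij}=C_{jikl}$. In $\Omega^c$ the coefficients are constants $\cC^0$ and $\rho_0>0$, and \eqref{eq} becomes
\begin{equation}\label{bg}
(A(D)-I)u=0,\qquad A(\xi)_{ik}:=\frac1{\rho_0\omega^2}\sum_{j,l}C^0_{ijkl}\xi_j\xi_l .
\end{equation}
The traction is $Tu=(\cC^0:\nabla u)\nu$, with $\nu$ the outward normal of $B_r$ or $\Omega$. We assume the following.
\begin{itemize}
\item[(A1)] $\overline\Omega\subset B_R$, and the incident wave $u^{in}$ solves \eqref{bg} near $\overline{B_R}$.
\item[(A2)] There is $c>0$ with $(\cC(x):E):E\ge c|E|^2$ for all real symmetric matrices $E$ and almost all $x\in\R^N$.
\item[(A3)] $\cC$ and $\rho$ are bounded and measurable, $\real\rho>0$ and $\Ima\rho\ge0$.
\end{itemize}
Thus $A(\xi)$ is real, symmetric and positive definite for $\xi\ne0$. The \emph{slowness surface} $\Sigma=\{\xi\in\R^N:\det(A(\xi)-I)=0\}$ is compact and avoids $0$. Fix $\kappa$ with $\Sigma\subset B_{\kappa/2}$.

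Let $n$ be the largest number of distinct eigenvalues of $A(\xi)$, and let $U$ be the cone of $\xi\neq0$ where it is attained. The complement of $U$ is a proper algebraic set, since $U$ is defined by the linear independence of $I,A,\dots,A^{n-1}$. On $U$ the eigenvalues $\lambda_1<\dots<\lambda_n$ and their projections $\Pi_j$ are analytic and semialgebraic. At $\xi\in\Sigma\cap U$ with $\lambda_j(\xi)=1$ put
\[
\Pi(\xi)=\Pi_j(\xi),\qquad \n(\xi)=\nabla\lambda_j(\xi)/|\nabla\lambda_j(\xi)| .
\]
Euler's identity gives $\xi\cdot\n(\xi)>0$. We call $\xi\in\Sigma\cap U$ \emph{regular} if the Gaussian curvature $\cK(\xi)$ is not zero. For $\theta\in\s$ define
\[
\Xi(\theta)=\{\xi\text{ regular}:\n(\xi)=\theta\},\qquad K(\theta)=\{\theta\cdot\xi:\xi\in\Xi(\theta)\}.
\]
By Lemma \ref{lem:geo} below, these sets have at most $N(2N-1)^{N-1}$ elements.

The \emph{scattering problem} is to find $u^{sc}\in H^1_{loc}(\R^N)^N$ which satisfies \eqref{bg} in $\Omega^c$ and the condition \eqref{RC}, and for which $u=u^{in}+u^{sc}$ solves \eqref{eq} in $B_R$. Set $X_R=H^1(B_R)^N$. The space of trapped modes is
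\[
\cN_\omega=\{v\in H^1(\R^N)^N: v\text{ solves \eqref{eq} in }\R^N,\ v=0\text{ in }\Omega^c\}.
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), with any background $\cC^0$ and any $\omega>0$.
\begin{itemize}
\item[(i)] The scattering problem has a solution, and $u^{sc}$ is unique in $\Omega^c$.
\item[(ii)] The space $\cN_\omega$ has finite dimension, and the solution is unique modulo $\cN_\omega$. Exactly one solution satisfies $\int_\Omega\rho u\cdot\overline v\,dx=0$ for all $v\in\cN_\omega$. It obeys $\|u\|_{X_R}\le C\|u^{in}\|_{X_R}$.
\item[(iii)] In each bounded interval there are only finitely many $\omega$ with $\cN_\omega\ne\{0\}$. There are none if \eqref{eq} has the weak unique continuation property, or if $\Ima\rho>0$ a.e.\ in $\Omega$, or if $\cC$ and $\rho$ are constant on each component of $\Omega$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$ be impenetrable, with one of the boundary conditions
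\[
u=0;\qquad Tu=0;\qquad \nu\cdot u=0,\ (Tu)_{\rm tan}=0;\qquad u_{\rm tan}=0,\ \nu\cdot Tu=0;
\]
or $Tu+i\eta u=0$ with $\real\eta\ge0$. For every background and every $\omega>0$ there is exactly one scattered field satisfying \eqref{RC}.
\end{corollary}

\begin{remark}\label{rem:gap}
For isotropic $\cC^0$, \cite[Theorem 2.2]{BHSY} asserts uniqueness also inside $\Omega$ at all frequencies. Its proof shows that a solution of the homogeneous problem vanishes for $|x|\ge R$, and then concludes that it vanishes in $B_R$. This step needs unique continuation, which is neither assumed nor proved there. For scalar equations with bounded coefficients the step is false \cite{Fil}. What that argument establishes is contained in Theorem \ref{thm:main}.
\end{remark}

We next define outgoing waves by limiting absorption. Let $d\sigma=(\xi\cdot\n)\,ds$ on $\Sigma\cap U$. On the sheet $\xi=\lambda_j(\eta)^{-1/2}\eta$, $\eta\in\s\cap U$, we have $d\sigma=|\xi|^Nd\eta$. Hence every ball of radius $\delta$ has $\sigma$-measure at most $C\delta^{N-1}$. For $\cR_\epsilon(\xi)=(A(\xi)-(1+i\epsilon)I)^{-1}$, polar coordinates give
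\begin{equation}\label{polar}
\int\cR_\epsilon\varphi\,d\xi=\int_\Sigma\int_0^\infty\frac{\Pi(\xi)\varphi(t\xi)}{t^2-1-i\epsilon}\,t^{N-1}dt\,d\sigma(\xi).
\end{equation}
So $\cR=\lim_{\epsilon\downarrow0}\cR_\epsilon$ exists as a tempered distribution, and
\begin{equation}\label{C1}
|\langle\cR,\varphi\rangle|\le C\|\varphi\|_{C^1}\qquad\text{if }\supp\varphi\subset B_\kappa .
\end{equation}
For a compactly supported distribution $f$ let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and define $Gf$ by $\widehat{Gf}=\cR\hat f$. Then $(A(D)-I)Gf=f=G(A(D)-I)f$.

\begin{definition}
A solution of \eqref{bg} outside a ball is \emph{outgoing} if it equals $Gf$ for large $|x|$, for some $f\in C_c^\infty(\R^N)^N$. A \emph{radial symbol} is a family of monic polynomials $q_\theta(k)$, measurable in $\theta\in\s$, of bounded degree, whose roots lie in a fixed compact subset of $(0,\infty)$. We write $q(D_r)u(r\theta)=q_\theta(D_r)u(r\theta)$.
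\end{definition}

Note that $Gf$ is outgoing for every compactly supported distribution $f$. Indeed, if $\chi\in C_c^\infty$ equals $1$ near $\supp f$, then $f_1=(A(D)-I)(1-\chi)Gf$ is in $C_c^\infty$, and $(1-\chi)Gf=Gf_1$.

\begin{theorem}\label{thm:rad}
There is a radial symbol $P$, of constant degree and with continuous roots, depending only on $\cC^0,\rho_0,\omega$, such that the following are equivalent for every solution $u$ of \eqref{bg} in $|x|>R$.
\begin{itemize}
\item[(i)] $u$ is outgoing.
\item[(ii)] $u$ satisfies \eqref{RC}.
\item[(iii)] $r^{(N-1)/2}P(D_r)u(r\theta)\to0$ as $r\to\infty$, uniformly in $\theta\in\s$.
\item[(iv)] $r^{-1}\int_{r<|x|<2r}|q(D_r)u|^2dx\to0$ for some radial symbol $q$.
\end{itemize}
\end{theorem}

Condition (iv) does not refer to the medium at all. In an isotropic background $K(\theta)=\{k_p,k_s\}$, the compressional and shear wave numbers. In that case the outgoing solutions are exactly those satisfying the Kupradze condition, by the classical representation formula \cite{Kup}.

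For regular $\xi$, let $\varsigma(\xi)$ be the signature of the Hessian at $\xi$ of the function $\xi'\mapsto\n(\xi)\cdot\xi'$ on $\Sigma$.

\begin{theorem}\label{thm:far}
(i) Let $u=Gf$ for large $|x|$, with $f\in C_c^\infty$. As $r\to\infty$,
\begin{equation}\label{far}
r^{\frac{N-1}2}u(r\theta)-\sum_{\xi\in\Xi(\theta)}e^{ir\theta\cdot\xi}u^\infty(\xi)\longrightarrow0\quad\text{in }L^2(\s)^N,
\end{equation}
where
\[
u^\infty(\xi)=\frac{i\,e^{i\pi\varsigma(\xi)/4}}{2(2\pi)^{(N-1)/2}}\,\frac{\xi\cdot\n(\xi)}{|\cK(\xi)|^{1/2}}\,\Pi(\xi)\hat f(\xi).
\]
(ii) Let $B(\theta,\xi)$ be a matrix polynomial in $\xi$ whose coefficients are bounded measurable functions of $\theta$. Then $\|B(\hat x,D)u\|_{L^2(\Gamma_r)}\to0$ for all outgoing $u$ if and only if $B(\theta,\xi)\Pi(\xi)=0$ for almost all $\theta$ and all $\xi\in\Xi(\theta)$. In particular, no factor of \eqref{RC} can be omitted on a set of directions of positive measure.
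\end{theorem}

Theorems \ref{thm:rad} and \ref{thm:far} are proved in Section \ref{sec:3}, independently of the rest of this section. Until then we use Theorem \ref{thm:rad} to replace \eqref{RC} by the requirement that $u^{sc}$ be outgoing.

\subsection{Variational formulation with the DtN map}
For $\varphi\in H^{1/2}(\Gamma_R)^N$ set $\cT\varphi=Tv|_{\Gamma_R}$, where $v$ is the outgoing solution in $|x|>R$ that is $H^1$ up to $\Gamma_R$ and has trace $\varphi$. The next lemma is proved in Section \ref{sec:dtn}.

\begin{lemma}\label{lem:dtn}
(i) The solution $v$ exists and is unique, and $\cT:H^{1/2}(\Gamma_R)^N\to H^{-1/2}(\Gamma_R)^N$ is bounded.

(ii) $-\cT$ is the sum of a non-negative operator and a compact operator.

(iii) $\Ima\int_{\Gamma_R}\cT\varphi\cdot\overline\varphi\,ds>0$ for $\varphi\ne0$.
\end{lemma}

As in \cite{BHSY}, Betti's formula shows that the scattering problem is equivalent to finding $u\in X_R$ with
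\begin{equation}\label{var}
a(u,v)=\int_{\Gamma_R}(Tu^{in}-\cT u^{in})\cdot\overline v\,ds\qquad\text{for all }v\in X_R,
\end{equation}
where
\[
a(u,v)=\int_{B_R}\big[(\cC:\nabla u):\nabla\overline v-\omega^2\rho u\cdot\overline v\big]dx-\int_{\Gamma_R}\cT u\cdot\overline v\,ds .
\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Korn's inequality and Lemma \ref{lem:dtn}(ii), $a$ is a compact perturbation of a coercive form. It therefore defines a Fredholm operator of index zero. If $v$ is in the kernel of this operator or of its adjoint, then $a(v,v)=0$. Taking the imaginary part and using Lemma \ref{lem:dtn}(iii), we get
\begin{equation}\label{ker}
v|_{\Gamma_R}=0,\qquad(\Ima\rho)v=0 .
\end{equation}
Thus the right side of \eqref{var} vanishes on the kernel of the adjoint, and \eqref{var} is solvable.

An element of the kernel, extended by zero, solves \eqref{eq} in $\R^N$. It vanishes in the connected set $\Omega^c$, because solutions of \eqref{bg} are analytic. Conversely, $\cN_\omega$ lies in the kernel. So the kernel is $\cN_\omega$. By \eqref{ker}, $\int\rho u\cdot\overline v$ is an inner product on $\cN_\omega$, so the orthogonality condition selects exactly one solution. The estimate follows from the bounded inverse theorem. This proves (i) and (ii).

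By \eqref{ker}, a non-zero $v\in\cN_\omega$ solves $-\nabla\cdot(\cC:\nabla v)=\omega^2(\real\rho)v$ in $H_0^1(B_R)^N$. Hence $\omega^{-2}$ is an eigenvalue of a fixed compact operator, which proves the first claim of (iii). Unique continuation gives $v=0$ directly, and so does \eqref{ker} if $\Ima\rho>0$ in $\Omega$. In the last case, the part of $v$ on one component of $\Omega$ is a compactly supported solution of an elliptic system with constant coefficients, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Use the form $a$ on the subspace of $H^1(B_R\setminus\overline\Omega)^N$ defined by the essential boundary conditions. In the Robin case add $-i\eta\int_{\partial\Omega}u\cdot\overline v\,ds$. The operator is again Fredholm of index zero. An element of its kernel vanishes on $\Gamma_R$, hence for $|x|>R$, and hence in $\Omega^c$.
\end{proof}

\subsection{Properties of the DtN map}\label{sec:dtn}
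We start with a Rellich lemma. The division argument is classical for scalar operators \cite{Lit}.

\begin{lemma}\label{lem:rel}
Let $u$ be outgoing, with $u=Gf$ for large $|x|$ and $f\in C_c^\infty$. For large $r$,
\begin{equation}\label{flux}
\Ima\int_{\Gamma_r}Tu\cdot\overline u\,ds=\frac{\pi\rho_0\omega^2}{2(2\pi)^N}\int_\Sigma|\Pi\hat f|^2d\sigma .
\end{equation}
If this number is zero, then $u=0$ for large $|x|$.
\end{lemma}
\begin{proof}
By Betti's formula the left side equals $\rho_0\omega^2\Ima\int Gf\cdot\overline f\,dx$. So \eqref{flux} follows from \eqref{polar}.

Suppose that $\Pi\hat f=0$ on $\Sigma\cap U$. The function $V=(A-I)^{-1}\hat f$ is holomorphic near $0\in\C^N$. For $\eta\in\s\cap U$,
\[
V(z\eta)=\sum_j\frac{\Pi_j(\eta)\hat f(z\eta)}{z^2\lambda_j(\eta)-1}
\]
is entire in $z$, because $\Sigma\cap U$ and $\Pi$ are invariant under $\xi\mapsto-\xi$. It is bounded by $Ce^{b|z|}$ for $|z|\ge\kappa$, with constants independent of $\eta$. By the maximum principle such a bound holds for all $z$.

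Cauchy's estimate now gives $|V_m|\le C(eb/m)^m$ on $\s$, where $V_m$ is the homogeneous Taylor term of degree $m\ge1$. By the polarization formula, $|V_m(\zeta)|\le(2e|\zeta|)^m\max_\s|V_m|$ on $\C^N$. Hence $V$ is entire of exponential type. It decreases rapidly on $\R^N$, so the Paley--Wiener theorem gives $V=\hat v$ with $v$ compactly supported. Then $f=(A(D)-I)v$ and $Gf=v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dtn}]
By Betti's formula the left side of \eqref{flux} is independent of $r\ge R$. Lemma \ref{lem:rel} and analyticity therefore give uniqueness, and they give (iii) once existence is known.

Let $\gamma$ be the trace on $\Gamma_R$, and let $Y$ consist of the elements of $H^{-1}(\R^N)^N$ supported in $\overline{B_R}$. Put $G_1=(A(D)+I)^{-1}$. The multiplier of $G-G_1$ is the sum of a compactly supported distribution and a symbol of order $-4$. So $G:Y\to H^1_{loc}$ is bounded and $\gamma(G-G_1)\gamma^*$ is compact. The operator $\gamma G_1\gamma^*$ is coercive on $H^{-1/2}(\Gamma_R)^N$. Hence the range of $\gamma G:Y\to H^{1/2}(\Gamma_R)^N$ contains the range of a Fredholm operator, and is closed.

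Let $\psi\in H^{-1/2}(\Gamma_R)^N$ annihilate this range in the bilinear pairing. Since $\cR$ is even and symmetric, $G$ is symmetric in that pairing. Thus $z=G\gamma^*\psi\in H^1_{loc}$ vanishes in $B_R$. It is outgoing with zero trace, so it also vanishes outside, and $\gamma^*\psi=(A(D)-I)z=0$. Therefore $\gamma G$ is onto, and the open mapping theorem proves (i).

Let $v_1\in H^1(|x|>R)^N$ solve $(A(D)+I)v_1=0$ with trace $\varphi$. By Betti's formula the map $\varphi\mapsto-Tv_1$ is non-negative. The difference $v-v_1$ has zero trace and satisfies $A(D)(v-v_1)=v+v_1$. By elliptic regularity, $\varphi\mapsto T(v-v_1)$ is bounded into $H^{1/2}(\Gamma_R)^N$. This proves (ii).
\end{proof}

\section{Radiation conditions and far-field patterns}\label{sec:3}
\subsection{Slowness and wave surfaces}
We use standard facts on semialgebraic sets from \cite[Chapters 2 and 9]{BCR}. One is the \L ojasiewicz inequality: if $f_1,f_2$ are continuous and semialgebraic on a compact set, and $f_1$ vanishes wherever $f_2$ does, then $|f_1|^L\le C|f_2|$ for some $L$ and $C$.

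Let $W$ be the set of $(\theta,k)\in\s\times(0,\infty)$ for which there are $\xi\in\Sigma$ and a Hermitian matrix $M\ge0$ with
\begin{equation}\label{W}
\tr M=1,\qquad A(\xi)M=M,\qquad \tr(M\nabla A(\xi))=2\theta/k .
\end{equation}
The first two relations and Euler's identity give $\xi\cdot\tr(M\nabla A(\xi))=2$. Hence $k=\theta\cdot\xi$, and $W$ is compact and semialgebraic. It describes the wave surface, including the pieces produced by singular points of $\Sigma$. It contains all $(\theta,k)$ with $k\in K(\theta)$.

\begin{lemma}\label{lem:geo}
(i) There is a polynomial $g$, non-zero almost everywhere on $\s$, such that every $\xi\in\Sigma$ with $g(\xi/|\xi|)\ne0$ is regular.

(ii) $\#\Xi(\theta)\le N(2N-1)^{N-1}$ for all $\theta$.

(iii) $W$ is contained in the union of the graphs of finitely many continuous semialgebraic functions $k_1,\dots,k_J:\s\to(0,\infty)$.
\end{lemma}
\begin{proof}
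(i) Suppose that $\cK=0$ on an open piece of $\Sigma\cap U$. On a smaller piece, $\n$ is a submersion onto a manifold $\mathcal M\subset\s$ of dimension $m<N-1$. Since $d(\xi\cdot\n)=\xi\cdot d\n$, we have locally $\xi\cdot\n=h(\n)$ for a function $h$ on $\mathcal M$. The fiber over $\theta$ then satisfies $\xi\cdot\theta=h(\theta)$ and $\xi\cdot e=dh(e)$ for $e\in T_\theta\mathcal M$. These equations define an affine space of the same dimension $N-1-m\ge1$ as the fiber. So $\Sigma$ contains a segment. Being algebraic, it contains a line, which contradicts compactness.

The directions of non-regular points thus form a semialgebraic set of dimension at most $N-2$. Take $g$ vanishing on this set but not on all of $\s$.

(ii) The function $\prod_j(\tau-\lambda_j(\xi))$ is the square-free part of $\det(\tau I-A(\xi))$, so it is a polynomial. Let $F(\xi)$ be its value at $\tau=1$, so that $\deg F\le2N$. Consider the system $F=0$, $e\cdot\nabla F=0$, where $e$ runs through a basis of $\theta^\perp$. The points of the disjoint sets $\Xi(\theta)$ and $-\Xi(\theta)$ are solutions, and they are non-degenerate because $\cK\ne0$. B\'ezout's theorem gives the bound.

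(iii) We first show that the fibers of $W$ over $\s$ are finite. Otherwise the fiber over some $\theta$ contains an interval. By semialgebraic choice, on a subinterval we can take $\xi$ and $S=M^{1/2}$ in \eqref{W} to be $C^1$ functions of $k$. Differentiate $\tr(S(A(\xi)-I)S)=0$ and use $(A(\xi)-I)S=0$. This gives $\theta\cdot\xi'(k)=0$, contradicting $\theta\cdot\xi(k)=k$.

By cylindrical decomposition there is a semialgebraic triangulation of $\s$ such that, over each open simplex, $W$ is a finite union of graphs of continuous semialgebraic functions. The cluster set of such a function at a boundary point of the simplex is connected, since the simplex is convex. It also lies in a fiber of $W$, so it is a single point. Thus the function extends continuously to the closed simplex. Extend it to $\s$ by the semialgebraic Tietze theorem, and take the maximum with a small positive constant.
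\end{proof}

In particular, $\prod_{k'\in K(\theta)}(k-k')$ is a radial symbol. So in Theorem \ref{thm:rad} each of (ii) and (iii) implies (iv).

\subsection{The uniform radiation condition}
On $\overline{B_\kappa}\times\s$ define
\[
\Phi(\xi,\theta)=\max_{w\in\R^N,\,|w|\le1}\ \min\Big\{\lambda_{\min}\big(w\cdot\nabla A(\xi)+(A(\xi)-I)^2\big),\ -w\cdot\theta\Big\}.
\]
This function is non-negative, Lipschitz and semialgebraic. By the minimax theorem,
\[
\Phi(\xi,\theta)=\min_{M\ge0,\ t\ge0,\ \tr M+t=1}\Big\{\big|\tr(M\nabla A(\xi))-t\theta\big|+\tr\big(M(A(\xi)-I)^2\big)\Big\}.
\]
If the minimum is zero, then $M\ne0$, $A(\xi)M=M$ and $t\,\theta\cdot\xi=2\tr M$. Hence
\begin{equation}\label{zero}
\Phi(\xi,\theta)=0\quad\Longrightarrow\quad(\theta,\theta\cdot\xi)\in W .
\end{equation}

\begin{lemma}\label{lem:loc}
Let $f\in C_c^\infty$. Let $b_\theta\in C^\infty(\R)$ be polynomially bounded together with each of its derivatives, uniformly in $\theta$. Then, uniformly in $\theta$ as $r\to\infty$,
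\[
\big|\langle\cR,e^{ir\theta\cdot\xi}b_\theta(\theta\cdot\xi)\hat f\rangle\big|\le Cr\sup\big(|b_\theta|+|b_\theta'|\big)(\theta\cdot\xi)+O(r^{-\infty}).
\]
The supremum is over $|\xi|\le\kappa$ with $\Phi(\xi,\theta)\le2r^{-1/4}$, and is zero if there is no such $\xi$.
\end{lemma}
\begin{proof}
Take $\chi\in C_c^\infty(B_\kappa)$ equal to $1$ near $\Sigma$. The part containing $1-\chi$ is the Fourier transform of a Schwartz function, and is $O(r^{-\infty})$.

Put $\delta=r^{-1/4}$ and let $c>0$ be small and fixed. Split $\chi$ by a partition of unity on $O(\delta^{-N})$ balls of radius $c\delta$ centered in $\overline{B_\kappa}$. We take it with bounded overlap and with derivatives of order $j$ of size $O(\delta^{-j})$. If the center $\xi_0$ of a ball satisfies $\Phi(\xi_0,\theta)<\delta$, then $\Phi\le2\delta$ on the corresponding piece. By \eqref{C1}, these pieces together give the first term.

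Consider a ball with $\Phi(\xi_0,\theta)\ge\delta$, and let $\varphi$ be the corresponding piece of $\chi b_\theta\hat f$. There is $w$ with $|w|\le1$ such that
\[
w\cdot\theta\le-\delta,\qquad w\cdot\nabla A+(A-I)^2\ge\delta/2\quad\text{on the ball}.
\]
We claim that for $\xi$ in the ball, $0<y\le c\delta$ and $\epsilon>0$,
\begin{equation}\label{res}
\|\cR_\epsilon(\xi-iyw)\|\le4/(y\delta).
\end{equation}
The matrix to be inverted is $Q=A(\xi)-(1+i\epsilon)I-iy\,w\cdot\nabla A(\xi)-y^2A(w)$. Suppose that $|Qe|\le y\delta/4$ for a unit vector $e\in\C^N$. The imaginary part of $e^*Qe$ gives $e^*(w\cdot\nabla A)e\le\delta/4$. Also $|(A-I)e|\le|(A-I-i\epsilon)e|\le Cy$. Hence $\delta/2\le\delta/4+C^2y^2$, which is false for small $c$. This proves \eqref{res}.

Put $E(\zeta)=e^{ir\theta\cdot\zeta}\cR_\epsilon(\zeta)$. For $\ell\ge1$ and $0\le y\le c\delta$ let
\[
\mathcal J(y)=\int E(\xi-iyw)\sum_{j=0}^\ell\frac{y^j}{j!}(w\cdot D)^j\varphi(\xi)\,d\xi .
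\]
Since $E$ is holomorphic at the points involved, integration by parts gives
\[
\mathcal J'(y)=-\frac{y^\ell}{\ell!}\int E(\xi-iyw)(w\cdot D)^{\ell+1}\varphi\,d\xi .
\]
By \eqref{res}, $\|E(\xi-iyw)\|\le4(y\delta)^{-1}e^{-r\delta y}$. Therefore
\[
|\mathcal J(0)|\le C_\ell\delta^{-2}e^{-c\delta^2r}+C_\ell\delta^{-\ell-2}\int_0^\infty y^{\ell-1}e^{-r\delta y}dy\le C'_\ell\,\delta^{-2}(\delta^2r)^{-\ell}.
\]
Here $\delta^2r=r^{1/2}$ and $\ell$ is arbitrary. Let $\epsilon\to0$ and sum over the balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rad}, (i)$\Rightarrow$(iii)]
Let $P^0_\theta(k)=\prod_{j=1}^J(k-k_j(\theta))$, with $k_j$ from Lemma \ref{lem:geo}(iii). By \eqref{zero} and the \L ojasiewicz inequality, $|P^0_\theta(\theta\cdot\xi)|^L\le C\Phi(\xi,\theta)$. Put $P=(P^0)^m$. Lemma \ref{lem:loc} with $b_\theta=P_\theta$ gives
\[
P(D_r)Gf(r\theta)=O\big(r^{1-(m-1)/(4L)}\big)\quad\text{uniformly in }\theta .
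\]
It suffices to take $m>1+2L(N+1)$. This choice does not depend on $f$.
\end{proof}

\subsection{The far-field pattern}
Fix $\beta\in C_c^\infty(0,\infty)$ equal to $1$ near the projection of $W$ to the $k$-axis. We claim that for $f\in C_c^\infty$, uniformly in $\theta$,
\begin{equation}\label{surf}
Gf(r\theta)=\int_\Sigma e^{ir\theta\cdot\xi}\beta(\theta\cdot\xi)\psi(\xi)\,d\sigma+O(r^{-\infty}),\qquad\psi:=\frac{\pi i}{(2\pi)^N}\Pi\hat f .
\end{equation}
Split $\hat f$ with the factors $\beta(\theta\cdot\xi)$ and $1-\beta(\theta\cdot\xi)$. For $b_\theta=1-\beta$ the supremum in Lemma \ref{lem:loc} vanishes for large $r$, by \eqref{zero} and compactness. In the part containing $\beta$ we insert the cutoff $\chi$ as before and use \eqref{polar}. On the support of the integrand, $t$ lies in a compact subset of $(0,\infty)$ and $\theta\cdot\xi\ge c>0$. Now \eqref{surf} follows from
\[
\int\frac{e^{i\tau t}\phi(t)}{t^2-1-i0}\,dt=\pi i\,e^{i\tau}\phi(1)+O(\tau^{-\infty}),\qquad\tau\to+\infty,
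\]
which is uniform for $\phi$ in bounded subsets of $C_c^\infty(0,\infty)$.

To control the degenerate part of $\Sigma$ on each individual sphere $\Gamma_r$, we use globally subanalytic functions. This class contains the semialgebraic functions and the restrictions of entire functions to cubes, and is closed under sums, products and composition. We need two known facts.
\begin{itemize}
\item If $\phi(p,\eta)$ is bounded and globally subanalytic, then $p\mapsto\int_\s\phi(p,\eta)\,d\eta$ is definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{CLR,CM}.
\item For a definable family of functions on $\R$ there is a number $m$ such that each member is monotone on each piece of a partition of $\R$ into at most $m$ intervals and points \cite{DM}.
\end{itemize}

\begin{lemma}\label{lem:sph}
Let $\psi_\delta(\xi)$ be bounded and globally subanalytic in $(\delta,\xi)\in(0,1)\times(\Sigma\cap U)$, and let $w_\delta(x)=\int_\Sigma e^{ix\cdot\xi}\psi_\delta\,d\sigma$. There is $C$, independent of $\delta$ and $r\in\R$, such that
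\[
\|w_\delta(r\,\cdot)\|_{L^2(\s)}\le C(1+|r|)^{-\frac{N-1}2}\|\psi_\delta\|_{L^2(\sigma)} .
\]
\end{lemma}
\begin{proof}
We may assume that $\psi_\delta$ is real and scalar and that $r\ge1$. Take a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B_2$ and $\hat\phi$ compactly supported. Schur's test and the bound on the $\sigma$-measure of balls give, for all $\tau>0$,
\[
\int_{B_{2\tau}}|w_\delta|^2dx\le\tau^N\iint\hat\phi(\tau(\xi'-\xi))\psi_\delta(\xi)\psi_\delta(\xi')\,d\sigma\,d\sigma\le C\tau\|\psi_\delta\|^2_{L^2(\sigma)} .
\]
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{AH}
\int_{\tau<|t|<2\tau}\|w_\delta(t\,\cdot)\|_{L^2(\s)}\frac{dt}{|t|}\le C\tau^{-\frac{N-1}2}\|\psi_\delta\|_{L^2(\sigma)} .
\end{equation}

It remains to remove the average in $t$. Define
\[
H(s)=\int_{\theta\cdot\xi\le s}\psi_\delta\,d\sigma,\qquad Z(s)=\sum_{j=0}^N(-1)^j\binom NjH(s-j\pi/r).
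\]
The function $Z$ is right-continuous and compactly supported, and
\[
\int e^{its}\,dZ(s)=(1-e^{i\pi t/r})^Nw_\delta(t\theta).
\]
By the first fact, $Z$ is definable in $(s,\theta,\delta,r)$. By the second, its total variation is at most $C\sup|Z|$, with $C$ independent of $\theta,\delta,r$. Take $t=r$ in the last identity, and then bound $\sup|Z|$ by Fourier inversion. This gives
\[
2^N|w_\delta(r\theta)|\le C\sup|Z|\le C\int_\R\min\{1,|t|/r\}^N\,|w_\delta(t\theta)|\,\frac{dt}{|t|}.
\]
Take the $L^2(\s)$ norm, use Minkowski's inequality, and apply \eqref{AH} with $\tau=2^jr$, $j\in\mathbb Z$. The resulting series converges because $0<(N-1)/2<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far} and of Theorem \ref{thm:rad}, (i)$\Rightarrow$(ii)]
Let $I_r\psi(\theta)$ denote $r^{(N-1)/2}$ times the integral in \eqref{surf}, and put
\[
F_r\psi(\theta)=(2\pi)^{\frac{N-1}2}\sum_{\xi\in\Xi(\theta)}e^{ir\theta\cdot\xi+i\pi\varsigma(\xi)/4}\,\frac{\theta\cdot\xi}{|\cK(\xi)|^{1/2}}\,\psi(\xi).
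\]
We must show that $I_r\psi-F_r\psi\to0$ in $L^2(\s)$. The Jacobian of $\n$ is $|\cK|$. So the area formula and Lemma \ref{lem:geo}(ii) show that $F_r:L^2(\sigma)\to L^2(\s)$ is bounded uniformly in $r$.

Choose a piecewise polynomial $\zeta\in C_c^{2N}(\R)$ equal to $1$ near $0$, and set $\psi_\delta=\zeta(g(\xi/|\xi|)/\delta)\,\psi$. Since $\hat f$ is entire, Lemma \ref{lem:sph} applies to this family. We have
\[
I_r\psi_\delta(\theta)=\frac{r^{(N-1)/2}}{2\pi}\int\hat\beta(t)\,w_\delta((r+t)\theta)\,dt,
\]
and $\hat\beta$ decreases rapidly. Hence $\|I_r\psi_\delta\|_{L^2(\s)}\le C\|\psi_\delta\|_{L^2(\sigma)}$ uniformly in $r$ and $\delta$.

The function $\psi-\psi_\delta$ is $C^{2N}$ and has compact support in the regular part of $\Sigma$. On this support the critical points of $\theta\cdot\xi$ are uniformly non-degenerate and satisfy $\n=\pm\theta$. The factor $\beta$ equals $1$ at those with $\n=\theta$ and $0$ at the others. By stationary phase \cite[Section 7.7]{Hor}, $(I_r-F_r)(\psi-\psi_\delta)\to0$ uniformly in $\theta$, for each fixed $\delta$. Thus
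\[
\limsup_{r\to\infty}\|I_r\psi-F_r\psi\|_{L^2(\s)}\le C\|\psi_\delta\|_{L^2(\sigma)} .
\]
The right side tends to $0$ with $\delta$ by Lemma \ref{lem:geo}(i). This proves \eqref{far}.

Since $D^\alpha Gf=GD^\alpha f$, we also obtain
\begin{equation}\label{Bfar}
r^{\frac{N-1}2}(B(\theta,D)u)(r\theta)-\sum_{\xi\in\Xi(\theta)}e^{ir\theta\cdot\xi}B(\theta,\xi)u^\infty(\xi)\to0\quad\text{in }L^2(\s).
\end{equation}
This gives the ``if'' part of Theorem \ref{thm:far}(ii). The choice $B=\prod_{k\in K(\theta)}(\theta\cdot\xi-k)$ gives \eqref{RC}.

Conversely, suppose that the sum in \eqref{Bfar} tends to zero. Average its squared norm over $\tau<r<2\tau$ and let $\tau\to\infty$. By dominated convergence, for almost all $\theta$ and all $k\in K(\theta)$,
\[
\sum_{\xi\in\Xi(\theta),\ \theta\cdot\xi=k}B(\theta,\xi)u^\infty(\xi)=0 .
\]
Apply this to the countable family $f=D^\alpha f_0\,e_j$, where $f_0\in C_c^\infty$ is scalar and $\hat f_0$ has no zero on $\Sigma$. Polynomials separate the points of $\Xi(\theta)$, so $B(\theta,\xi)\Pi(\xi)=0$.
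\end{proof}

\subsection{Sufficiency of the radiation conditions}
\begin{proof}[Proof of Theorem \ref{thm:rad}, (iv)$\Rightarrow$(i)]
After multiplication by a cutoff, $u$ is smooth in $\R^N$ and vanishes in $B_R$, and $f=(A(D)-I)u\in C_c^\infty$. Put $v=Gf$. We have shown that $v$ satisfies (iv) with the symbol $P$. By \eqref{far}, $\|D^\alpha v\|^2_{L^2(B_r)}=O(r)$ for every $\alpha$. The difference $w=u-v$ solves \eqref{bg} in $\R^N$. Suppose that $w\ne0$, and let $\mathcal E(r)=\int_{B_r}|w|^2dx$.

\emph{Step 1: choice of scales.} The roots of $q_\theta$ are real. If its degree is $m\ge1$, integrating one factor at a time gives
\[
|u(r\theta)|\le r^{m-1}\int_R^r|q(D_r)u(t\theta)|\,dt .
\]
If $m=0$, then $u=q(D_r)u$ on that ray. So (iv) implies $\mathcal E(r)=o(r^L)$ for some $L$. Let $r_\ell$ maximize $\mathcal E(r)/r^L$ on $[\ell,\infty)$. Then
\begin{equation}\label{doub}
\mathcal E(tr_\ell)\le t^L\mathcal E(r_\ell)\qquad\text{for all }t\ge1 .
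\end{equation}

The distribution $w$ is tempered and $\supp\hat w\subset\Sigma$. Take $\phi$ with $\phi(0)=1$ and $\hat\phi\in C_c^\infty(B_1)$. The Fourier transform of $\phi(\cdot/r)w$ is supported within distance $1/r$ of $\Sigma$. There some eigenvalue of $A$ is $1+O(1/r)$, so this set has volume $O(1/r)$ by polar coordinates. The Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{doub} give
\[
|\phi(x/r_\ell)w(x)|^2\le Cr_\ell^{-1}\|\phi(\cdot/r_\ell)w\|_{L^2}^2\le Cr_\ell^{-1}\mathcal E(r_\ell).
\]
Fixing $x$ with $w(x)\ne0$, we obtain
\begin{equation}\label{low}
\mathcal E(r_\ell)\ge c\,r_\ell\qquad\text{for large }\ell .
\end{equation}

\emph{Step 2: a semiclassical measure.} Put $h=1/r_\ell$. For $z=u,v,w$ define $z_h(y)=h^{-N/2}\mathcal E(r_\ell)^{-1/2}z(y/h)$. Every $(hD)^\alpha z_h$ is bounded in $L^2_{loc}$. For $w$ this follows from \eqref{doub} and interior elliptic estimates, for $v$ from \eqref{low}, and for $u$ by addition.

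Along a subsequence, $w_h$ has a semiclassical measure $\mu$ on $\R^N_y\times\R^N_\xi$ with values in the non-negative Hermitian matrices \cite{GMMP}. This means that $(p(y,hD)w_h,w_h)\to\int\tr(p\,d\mu)$ for matrix symbols $p\in C_c^\infty$, with a properly supported quantization. By the derivative bounds, the same holds for symbols that are polynomial in $\xi$ and compactly supported in $y$.

Let $\mu_0=\tr\mu$. From $A(hD)w_h=w_h$ and $\|w_h\|_{L^2(B_1)}=1$ we get
\begin{equation}\label{mass}
A(\xi)\mu=\mu,\qquad\supp\mu\subset\R^N\times\Sigma,\qquad\mu_0(\overline{B_1}\times\Sigma)\ge1 .
\end{equation}
For scalar $p\in C_c^\infty$ we have $([A(hD),p(y,hD)]w_h,w_h)=0$. Dividing by $h$ and passing to the limit gives
\begin{equation}\label{inv}
\int\tr\big(\nabla_yp\cdot\nabla A(\xi)\,d\mu\big)=0 .
\end{equation}

\emph{Step 3: radial frequencies are positive.} Let $[c_0,c_1]\subset(0,\infty)$ contain all roots of $q$ and $P$. Put $k_*=(c_0+c_1)/2$ and $d=c_1/2$. On $|k-k_*|\ge d$ the function $|q_\theta(k)|$ has a positive lower bound independent of $\theta$. So for all real $k$ and all $j\ge1$,
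\[
(k-k_*)^{2j}\le d^{2j}+C|q_\theta(k)|\,(k-k_*)^{2j}.
\]
Let $\chi\in C_c^\infty(0,\infty)$ be real, $Z=r^{(N-1)/2}\chi(r)u_h(r\theta)$ and $\Lambda=hD_r-k_*$. Plancherel's theorem on each ray gives, in the norm of $L^2(dr\,d\theta)$,
\[
\|\Lambda^jZ\|^2\le d^{2j}\|Z\|^2+C\|q(hD_r)Z\|\,\|\Lambda^{2j}Z\| .
\]
Here $\|q(hD_r)Z\|\to0$ by (iv) and \eqref{low}, since derivatives falling on $r^{(N-1)/2}\chi$ contribute $O(h)$. Thus $\limsup_{h\to0}\|\Lambda^jZ\|\le Cd^j$, with $C$ independent of $j$. The same holds for $v_h$, with $P$ in place of $q$, and hence for $w_h$. Therefore
\[
\int\chi(|y|)^2(\hat y\cdot\xi-k_*)^{2j}\,d\mu_0\le Cd^{2j}\qquad\text{for all }j .
\]
Letting $j\to\infty$, we conclude that $y\cdot\xi\ge c_0|y|/2$ on $\supp\mu$.

\emph{Step 4: the contradiction.} Choose a smooth non-increasing function $\vartheta$ with $\vartheta'<0$ on $[0,\kappa]$ and $\vartheta=0$ on $[\kappa+1,\infty)$. By Step 3 the set $\supp\mu\cap\{y\cdot\xi\le\kappa+1\}$ is compact. In \eqref{inv} take for $p$ the product of $\vartheta(y\cdot\xi)$ and a cutoff equal to $1$ near this set. Since $\xi\cdot\nabla A=2A$ and $A\mu=\mu$, we obtain
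\[
\int\vartheta'(y\cdot\xi)\,d\mu_0=0 .
\]
Hence $\mu_0(\overline{B_1}\times\Sigma)=0$, contradicting \eqref{mass}. So $w=0$, and $u$ is outgoing.
\end{proof}

\section{An example}\label{sec:4}
We show that two natural simplifications of Theorem \ref{thm:rad} are false. Let $N=2$ and $\rho_0\omega^2=1$. In Voigt notation take
\[
C_{11}=C_{22}=7,\qquad C_{12}=5\sqrt2-1,\qquad C_{33}=1,\qquad C_{13}=C_{23}=0 .
\]
This tensor satisfies (A2), and
\[
A(\xi)=\begin{bmatrix}7\xi_1^2+\xi_2^2&5\sqrt2\,\xi_1\xi_2\\5\sqrt2\,\xi_1\xi_2&\xi_1^2+7\xi_2^2\end{bmatrix},\qquad\det(A-I)=7(\xi_1^4+\xi_2^4)-8|\xi|^2+1 .
\]
The eigenvalues are distinct for $\xi\ne0$, so $\Sigma$ consists of two disjoint analytic curves. The set $\Xi(e_1)$ consists of the four points
\[
(1/\sqrt7,0),\qquad(1,0),\qquad(3,\pm2)/\sqrt7,
\]
with polarizations $p=e_1$, $e_2$ and $(1,\mp\sqrt2)$, respectively. These points are regular, so they move continuously as $\theta$ varies near $e_1$.

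\medskip\noindent{\bf First-order conditions.} \emph{There is no bounded measurable matrix function $Z(\hat x)$ such that $\partial_ru-iZu\to0$ in $L^2(\Gamma_r)$ for all outgoing $u$. The same is true for $Tu-iZu$.}

In the first case, Theorem \ref{thm:far}(ii) would give the $2\times2$ matrix $Z(\theta)$ three distinct eigenvalues, close to $1/\sqrt7$, $1$ and $3/\sqrt7$, for almost all $\theta$ near $e_1$.

In the second case it would give $Zp=t$, where $t=(\cC^0:p\otimes\xi)\theta$. At $\theta=e_1$ the first two points force $Z={\rm diag}(\sqrt7,1)$. At $(3,2)/\sqrt7$, however, $t_2=(2-3\sqrt2)/\sqrt7\ne-\sqrt2=p_2$. So these three vectors $(p,t)\in\R^4$ are linearly independent. They remain independent for $\theta$ near $e_1$, and cannot all lie on the graph of $Z(\theta)$.

\medskip\noindent{\bf Uniformity.} \emph{The symbol $P$ in Theorem \ref{thm:rad}(iii) cannot be replaced by the minimal symbol $q_\theta(k)=\prod_{k'\in K(\theta)}(k-k')$.}

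The last three points of $\Xi(e_1)$ lie on the outer curve, which is therefore not convex. So its curvature changes sign at some point $\xi_0$. Put $\theta_0=\n(\xi_0)$ and $k_0=\theta_0\cdot\xi_0$. Since $\Sigma$ is a quartic, the tangent at $\xi_0$ has contact of order exactly three and is tangent nowhere else.

The angle of $\n$ has a strict local extremum at $\xi_0$. Hence there are directions $\theta_\ell\to\theta_0$ for which $\Xi(\theta_\ell)$ avoids a fixed neighborhood of $\xi_0$. Along a subsequence, $q_{\theta_\ell}$ converges to a polynomial $q_*$ with $q_*(k_0)\ne0$. The uniform condition for $q$ would imply $q_*(D_r)u(r\theta_0)=o(r^{-1/2})$.

Take $u=Gf$ with $\Pi(\xi_0)\hat f(\xi_0)\ne0$, and apply \eqref{surf} to $q_*(\theta_0\cdot D)f$. By one-dimensional stationary phase, $\xi_0$ contributes the leading term $c\,r^{-1/3}e^{ik_0r}$ with $c\ne0$. The finitely many other critical points have frequencies different from $k_0$ and cannot cancel it. This is a contradiction.

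\end{document}
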